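# UNIVERSAL EXPONENTS FOR POSITIVE SYSTEMS OF EQUATIONS WITH ONE CATALYTIC VARIABLE

Claude

*Autonomous unpublished manuscript*

We study power series defined by a strongly connected, nonlinear system of positive equations with one catalytic variable. For any number of equations and any order, their coefficients are shown to be asymptotic to $c\rho^{-n}n^{-5/2}$, and a universal limit law is obtained for the size of the underlying trees. When the equations also contain boundary terms, exactly three exponents, $3/2$, $5/3$ and $5/2$, are possible.

**1. Introduction.** This article deals with the growth of the coefficients of power series defined by a positive system of equations with one catalytic variable. In such a system, the unknown series $F_i(z,x)$ appear together with the series obtained by deleting their first few coefficients in $x$ (see (1.1) below). Equations of this kind count planar maps [19], and also branching trees whose particles carry both a type and a nonnegative integer label [4, 6].

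Without a catalytic variable, the answer is given by the theorem of Drmota, Lalley and Woods [7, 15, 20]. For a strongly connected, nonlinear, positive polynomial system, the coefficients behave as $c\rho^{-n}n^{-3/2}$. With a catalytic variable, the solutions of polynomial equations are still algebraic, both for one equation [2] and for systems [16], but the expected exponent is $5/2$. This was proved for one equation of order one by Drmota, Noy and Yu [9] (see also [17]), and studied for order two by Drmota and Hainzl [8]. Contat and Curien [6] obtained it for one polynomial equation of any order, confirming a conjecture of Chapuy, Schaeffer, and Drmota and Hainzl. As far as we know, the corresponding statement for systems, that is, the catalytic analogue of the Drmota–Lalley–Woods theorem, has remained open. Eliminating unknowns does not in general preserve the positive form of the equations, so it does not follow from the case of one equation. We prove it here, for entire as well as polynomial equations, and then classify the exponents that arise when boundary terms are allowed.

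The proofs grow out of a device used by Chi [5] for critical multi-type Galton–Watson trees. There, a recursion for transforms is expanded to second order and multiplied by the left Frobenius eigenvector of the mean matrix $M$, which cancels the linear terms. The solution then points along the right eigenvector, up to a correction found by inverting $I-M$ on a complementary subspace, and its amplitude solves a scalar quadratic equation. We apply this to a mean matrix that depends on the catalytic variable. The main points are that the discriminant of the quadratic equation has a zero of order exactly three, and that this zero unfolds in a nondegenerate way. A similar reduction underlies [7, 15, 20]. The use of a double zero of a discriminant goes back to the quadratic method [3], and the random walk in Lemma 4 is a multi-type relative of the one in [6]. We use neither algebraicity nor scaling limits of trees.

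Section 2 states the results, and Section 3 gathers the tools. Section 4 states a general theorem on the critical point, from which the exponent $5/2$ follows, and analyzes the discriminant. Section 5 completes the proof of that theorem. The limit law for the size is derived in Section 6, and boundary terms are treated in Section 7.

We end this section with the notation. Let $\mathcal V=\{1,\ldots,V\}$ and $\mathbb N=\{0,1,\ldots\}$. A pair $\omega=(i,p)\in\mathcal V\times\mathbb N$ is called a state. A vector $\mathbf F=(F_1,\ldots,F_V)$ of power series in $x$ is identified with the array of its coefficients $W_{i,p}=[x^p]F_i$. Inequalities between vectors, arrays or matrices are entrywise. Put $\Delta\mathbf F=(\mathbf F(x)-\mathbf F(0))/x$.

Fix $k\ge1$ and a vector $\mathbf Q=(Q_1,\ldots,Q_V)$ of entire functions with nonnegative Taylor coefficients. The system to be studied is

$$\mathbf F=\Psi(z,\mathbf F):=z\,\mathbf Q(z,x,\mathbf F,\Delta\mathbf F,\ldots,\Delta^k\mathbf F).\tag{1.1}$$

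It has a unique formal solution $\mathbf F(z,x)$, whose coefficients are nonnegative. Let $\Omega$ be the set of states with $W_\omega(z)\not\equiv0$.

Let $M_s(z,x)$ be the Jacobian matrix of $z\mathbf Q$ with respect to the argument $\Delta^s\mathbf F$, evaluated at the solution. Define the mean matrix

$$M(z,x)=\sum_{s=0}^kx^{-s}M_s(z,x)=\sum_{m\ge-k}M^{(m)}(z)\,x^m.$$

For $z,x>0$ with $\mathbf F(z,x)<\infty$, denote its spectral radius by $\lambda(z,x)$. The derivative of $\Psi$ in $\mathbf F$ is the matrix $A(z)$, indexed by $\Omega\times\Omega$, with entries

$$A_{(i,p),(j,q)}=\sum_{s\le\min(k,q)}[x^{p-q+s}]\,M_s(z,x)_{ij}.$$

Hence, for $z>0$,

$$0\le A_{(i,p),(j,q)}\le M^{(p-q)}_{ij},\qquad\text{with equality on the right if }q\ge k.\tag{1.2}$$

The dependency graph has vertex set $\Omega$, and an edge $\omega\to\omega'$ whenever $A_{\omega\omega'}\not\equiv0$.

A nonnegative matrix is called irreducible if its graph is strongly connected. We use the following facts (cf. [18]).

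PERRON–FROBENIUS THEOREM. *The spectral radius $\lambda$ of a finite irreducible matrix $M$ is a simple eigenvalue. There are positive vectors with $\mathbf vM=\lambda\mathbf v$, $M\mathbf u=\lambda\mathbf u$ and $\mathbf v\cdot\mathbf u=1$. If $0\le M'\le M$ and $M'\ne M$, then $M'$ has spectral radius less than $\lambda$.*

We call $\mathbf v$ and $\mathbf u$ the Frobenius eigenvectors of $M$.

**2. Main results.** We assume the following.

(A1) The set $\Omega$ contains all but finitely many states, and the dependency graph is strongly connected.

(A2) Some $Q_i$ contains a monomial of degree at least two in the unknowns $\mathbf F,\ldots,\Delta^k\mathbf F$.

For instance, (A1) holds if every $Q_i$ contains the monomials $1$, $xF_i$ and $\Delta F_i$, and the graph joining $i$ to $j$ when $Q_i$ contains the monomial $F_j$ is strongly connected. Both conditions hold for Tutte's equation for planar maps, in the form

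$$F=z\{(1+x)^2(1+F)^2+(1+x)(1+F+\Delta F)\}.$$

If $\omega\to\omega'$, then $W_\omega$ dominates $cz^NW_{\omega'}$ coefficientwise for some $c>0$ and $N\ge1$. Therefore all the $W_\omega$, $\omega\in\Omega$, have the same radius of convergence $\rho$. They also have the same period $d$, defined as the greatest common divisor of the differences of the exponents that occur. Call $n$ admissible for $\omega$ if it is congruent modulo $d$ to these exponents.

THEOREM 1. *Suppose (A1) and (A2) hold. Then $0<\rho<\infty$, and for each $\omega\in\Omega$ there is $c_\omega>0$ such that*

$$[z^n]W_\omega(z)\sim c_\omega\,\rho^{-n}n^{-5/2}\tag{2.1}$$

*as $n\to\infty$ through admissible values. Moreover, there is $x_c>0$ with $\lambda(\rho,x_c)=1$ such that, if $\mathbf u$ is the right Frobenius eigenvector of $M(\rho,x_c)$, then*

$$W_{i,p}(\rho)\sim C_1u_i\,x_c^{-p}p^{-5/2},\qquad c_{i,p}\sim C_2u_i\,x_c^{-p}p^{1/2},\qquad p\to\infty,\tag{2.2}$$

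*with positive constants $C_1$ and $C_2$.*

Iterating (1.1) expresses $W_\omega$ as a sum over trees with root state $\omega$, in which $z$ marks the size. Normalizing the weights at $z=\rho$ gives a Galton–Watson tree with countably many types. Its size $Z_\omega$ has distribution

$$P(Z_\omega=n)=\frac{\rho^n[z^n]W_\omega(z)}{W_\omega(\rho)}.$$

THEOREM 2. *Suppose (A1) and (A2) hold. There is $C_3>0$ such that, for every $i\in\mathcal V$,*

$$p^{-2}Z_{i,p}\xrightarrow{\mathcal D}C_3\,\zeta,\qquad p\to\infty,$$

*where $\zeta$ has density $(2\pi)^{-1/2}t^{-5/2}e^{-1/(2t)}$ on $(0,\infty)$.*

Many equations also involve individual coefficients, such as $F_i(z,0)$. These boundary terms cannot in general be absorbed into (1.1) without losing positivity. Fix states $\omega_1,\ldots,\omega_L$, and consider

$$\mathbf F=z\,\mathbf Q(z,x,\mathbf y,\mathbf F,\Delta\mathbf F,\ldots,\Delta^k\mathbf F),\qquad y_l=W_{\omega_l},\quad l=1,\ldots,L.\tag{2.3}$$

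Here $\mathbf Q$ is again entire with nonnegative coefficients, and every $y_l$ occurs in it. Denote the solution by $\bar W_\omega(z)$ and $\bar{\mathbf y}(z)$.

If $\mathbf y$ is instead held at a positive value, we get a system of the form (1.1), called the frozen system. Its set $\Omega$ and its dependency graph do not depend on $\mathbf y$. Let $W_\omega(z,\mathbf y)$ be its solution and $\rho_0(\mathbf y)$ its radius of convergence, and put $\mathbf G=(W_{\omega_1},\ldots,W_{\omega_L})$.

THEOREM 3. *Suppose the frozen system satisfies (A1) and (A2), and no $\bar y_l$ vanishes identically. Then the $\bar W_\omega$, $\omega\in\Omega$, have a common period and a common radius of convergence $\rho\in(0,\infty)$, and*

$$[z^n]\bar W_\omega(z)\sim\bar c_\omega\,\rho^{-n}n^{-\gamma},\qquad\bar c_\omega>0,$$

*along admissible $n$. The vector $\mathbf y_c=\bar{\mathbf y}(\rho)$ is finite. With $\nu$ the spectral radius of $\partial_{\mathbf y}\mathbf G(\rho,\mathbf y_c)$, exactly one of the following holds:*

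(a) $\rho<\rho_0(\mathbf y_c)$, $\nu=1$ *and* $\gamma=3/2$;

(b) $\rho=\rho_0(\mathbf y_c)$, $\nu<1$ *and* $\gamma=5/2$;

(c) $\rho=\rho_0(\mathbf y_c)$, $\nu=1$ *and* $\gamma=5/3$.

REMARK. All three cases occur. Let $g=W_\omega$ come from a system as in Theorem 1, with radius $\rho_g$, and replace $z$ in that system by $z(1+\beta y)$, where $y=W_\omega$. Then $G(z,y)=g(t)$ with $t=z(1+\beta y)$. Along the solution, $\partial_yG<1$ if and only if $\beta(tg'(t)-g(t))<1$. So (b), (c) or (a) holds according as $\beta(\rho_gg'(\rho_g)-g(\rho_g))$ is less than, equal to or greater than $1$. These regimes are known for substitutions in map enumeration [1, 11]. Theorem 3 shows that boundary terms produce no others.

**3. Preliminaries.** The following results are standard.

LEMMA 1. (a) *(Pringsheim; [10], Theorem IV.6.) A power series with nonnegative coefficients and finite radius of convergence $R$ is singular at $R$.*

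(b) *([10], Chapter VI.) Let $f$ be analytic in $\{|z|<R+\varepsilon\}\setminus[R,\infty)$. Suppose that near $R$ it is a convergent series in a fractional power of $R-z$, with finitely many negative terms. Then an asymptotic expansion of $[z^n]f$ is obtained term by term from*

$$[z^n](R-z)^\beta\sim\frac{R^{\beta-n}n^{-\beta-1}}{\Gamma(-\beta)},$$

*terms with $\beta\in\mathbb N$ contributing nothing. The contributions of finitely many such singularities on $|z|=R$ add up.*

(c) *(Gohberg–Krein; [12, 13].) Let $B(x)=\sum_{m\in\mathbb Z}B^{(m)}x^m$ be a matrix series that converges absolutely, and is invertible, on $|x|=r$. Then $(B^{(p-q)})_{p,q\ge0}$ is a Fredholm operator on the space of vector sequences with $\sum_p|g_p|r^p<\infty$. Its index is minus the winding number of $\det B$ on $|x|=r$.*

Until the end of Section 5, we work with a frozen system satisfying (A1) and (A2), and write $\boldsymbol\theta=(\theta_0,\ldots,\theta_L)=(z,\mathbf y)$. The case $L=0$ is (1.1).

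Let $\mathcal B_r$ be the Banach space of arrays supported on $\Omega$ with $\sum|g_{i,p}|r^p<\infty$. Multiplication of series and $\Delta$ are bounded operations for this norm. Also, the equation of a state outside $\Omega$ has no monomial whose factors all belong to $\Omega$. Thus $\Psi$ is an entire map from $\mathbb C^{1+L}\times\mathcal B_r$ to $\mathcal B_r$. By the implicit function theorem at $z=0$, the solution converges in $\mathcal B_r$ for small $z$.

A circuit is a sequence of types $i_0,\ldots,i_n=i_0$, with integers $m_1,\ldots,m_n$, such that every $M^{(m_t)}_{i_{t-1}i_t}$ is nonzero. Its displacement is $\sum m_t$. For large $p$, the states $(1,p)$ and $(1,p+1)$ communicate. So by (A1) and (1.2),

$$M\text{ is irreducible, and there are circuits through type }1\text{ of displacements }1\text{ and }-1.\tag{3.1}$$

LEMMA 2. *Let $\boldsymbol\theta\in\mathbb C^{1+L}$ and $r>0$, with $\mathbf F(|\boldsymbol\theta|,r)<\infty$. Suppose the matrix*

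$$\widetilde M=\sum_{s,m}\big|[x^m]M_s(\boldsymbol\theta,x)\big|\,r^{m-s}$$

*has spectral radius less than $1$. Then the $\mathcal B_r$-valued function $\mathbf F$ continues analytically to a neighborhood of $\boldsymbol\theta$. If $\boldsymbol\theta$ is positive, then $\mathbf F((1+\varepsilon)\boldsymbol\theta,r)<\infty$ for some $\varepsilon>0$.*

PROOF. Choose a positive vector $\mathbf v$ and $\delta<1$ with $\mathbf v\widetilde M\le\delta\mathbf v$. In the norm $\sum v_i|g_{i,p}|r^p$, the operator $A$ has norm at most $\delta$. The implicit function theorem gives a locally unique analytic solution. It agrees with $\mathbf F$, which is continuous on the closed polydisk of radii $|\boldsymbol\theta|$. For the last claim, apply Lemma 1(a) to $t\mapsto F_i(t\boldsymbol\theta,r)$. □

In the next two lemmas, $\boldsymbol\theta$ and $r$ are positive, $\mathbf F(\boldsymbol\theta,r)<\infty$ and $\lambda(\boldsymbol\theta,r)=1$. The vectors $\mathbf v$ and $\mathbf u$ are the Frobenius eigenvectors of $M(\boldsymbol\theta,r)$, and $A=A(\boldsymbol\theta)$.

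LEMMA 3. *Let $g\ge0$ be an array on $\Omega$. Then $g=0$ in either of the following cases:*

(a) $g\le Ag$ *and* $g_{i,p}r^p\to0$ *as* $p\to\infty$;

(b) $g\le gA$ *and* $g_{i,p}r^{-p}\to0$ *as* $p\to\infty$.

PROOF. By (1.2), the array $\phi_{i,p}=u_ir^{-p}$ satisfies $A\phi\le\phi$. In case (a), if $g\ne0$, the ratio $g/\phi$ attains a positive maximum on a finite set of states. Since $g\le Ag$, every edge starting in this set ends in it. This contradicts (A1). For (b), use $\psi_{i,p}=v_ir^p$, which satisfies $\psi A\le\psi$, and reverse the edges. □

LEMMA 4. *Suppose $\partial_xM(\boldsymbol\theta,r)$ is finite and $\mathbf v\,\partial_xM(\boldsymbol\theta,r)\,\mathbf u\ge0$. Then, for any array $S\ge0$ on $\Omega$ with $S\ne0$, the sum $\sum_{n\ge0}A^nS$ does not belong to $\mathcal B_r$.*

PROOF. Let $(K_n,X_n)$ be the Markov chain on $\mathcal V\times\mathbb Z$ that moves from $(j,q)$ to $(i,q+m)$ with probability $v_iM^{(m)}_{ij}r^m/v_j$. The chain $K_n$ is irreducible, with stationary law $(v_ju_j)$. The increments of $X_n$ are integrable, and their stationary mean is $\mu=r\,\mathbf v\,\partial_xM\,\mathbf u\ge0$. Solving the Poisson equation for $K_n$ gives a function $\chi$ on $\mathcal V$ such that $X_n+\chi(K_n)-n\mu$ is a martingale.

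Choose $q_0\ge k$ such that $\Omega$ contains all states with $q\ge q_0$. Let $T$ be the first time that $X_n<q_0$. If $ET<\infty$, optional stopping applies and gives

$$X_0+\chi(K_0)\le E[X_T+\chi(K_T)]\le q_0+\max\chi.$$

Therefore $E_\omega T=\infty$ for some starting state $\omega\in\Omega$.

By (1.2), the transition probabilities before time $T$ are $\psi_{\omega''}A_{\omega''\omega'}/\psi_{\omega'}$, with $\psi_{i,p}=v_ir^p$. So, with $\delta_\omega$ the unit array at $\omega$,

$$\sum_n\psi A^n\delta_\omega\ge\psi_\omega\sum_nP_\omega(T>n)=\infty.$$

By (A1), $A^nS\ge c\,\delta_\omega$ for some $n$ and $c>0$, which completes the proof. □

The last lemma is an analytic form of the reduction in [5].

LEMMA 5. *Let $\mathbf P(\mathbf Y,\mathbf t)$ be analytic near a real point $(\mathbf Y_c,\mathbf t_c)$, real for real arguments, and equal to $\mathbf Y_c$ at that point. Suppose that, at that point, $M=\partial_{\mathbf Y}\mathbf P$ is nonnegative and irreducible with spectral radius $1$, and*

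$$H:=\mathbf v\cdot\partial^2_{\mathbf Y}\mathbf P(\mathbf u,\mathbf u)>0.$$

*Then the nearby solutions of $\mathbf Y=\mathbf P(\mathbf Y,\mathbf t)$ are exactly*

$$\mathbf Y=\mathbf Y_0(\mathbf t)+\sigma\,\mathbf Y_1(\mathbf t),\qquad\sigma^2=D(\mathbf t),\tag{3.2}$$

*where $\mathbf Y_0$, $\mathbf Y_1$ and $D$ are analytic and real for real arguments. At $\mathbf t_c$,*

$$\mathbf Y_1=\mathbf u,\qquad D=0,\qquad\partial_{\mathbf t}D=-\frac2H\,\mathbf v\cdot\partial_{\mathbf t}\mathbf P.$$

*On the solution set, $\sigma$ is the restriction of an analytic function of $(\mathbf Y,\mathbf t)$, and $\det(I-\partial_{\mathbf Y}\mathbf P)$ equals $\sigma$ times a nonvanishing analytic function.*

PROOF. Write $\mathbf Y=\mathbf Y_c+\xi\mathbf u+\boldsymbol\eta$ with $\mathbf v\cdot\boldsymbol\eta=0$. Since $1$ is a simple eigenvalue, $I-M$ is invertible on $\mathbf v^\perp$. The component of the equation in $\mathbf v^\perp$ therefore determines $\boldsymbol\eta$ as an analytic function of $(\xi,\mathbf t)$, with $\partial_\xi\boldsymbol\eta=0$ at the base point. What remains is

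$$\varphi(\xi,\mathbf t):=\mathbf v\cdot(\mathbf P-\mathbf Y)=0.$$

Because $\mathbf vM=\mathbf v$, at the base point we have $\partial_\xi\varphi=0$, $\partial_\xi^2\varphi=H$ and $\partial_{\mathbf t}\varphi=\mathbf v\cdot\partial_{\mathbf t}\mathbf P$. By the Weierstrass preparation theorem [14],

$$\varphi=U(\xi,\mathbf t)\,\{(\xi-\xi_0(\mathbf t))^2-D(\mathbf t)\},$$

with $U=H/2$ at the base point. Put $\sigma=\xi-\xi_0$. Splitting $\mathbf Y$ into its even and odd parts in $\sigma$ gives (3.2).

Finally, $\partial_\xi\varphi$ is the Schur complement in $\partial_{\mathbf Y}\mathbf P-I$ of the invertible block on $\mathbf v^\perp$. On the solution set it equals $2U\sigma$. □

**4. The critical point and the discriminant.** Fix a positive vector $\mathbf y_c$, and define

$$\rho=\sup\{z>0:\ \mathbf F(z,\mathbf y_c,x)<\infty\text{ and }\lambda(z,\mathbf y_c,x)<1\text{ for some }x>0\}.\tag{4.1}$$

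Since $M=O(z)$, we have $\rho>0$. It will turn out that $\rho$ is the radius of convergence. Put $\boldsymbol\theta_c=(\rho,\mathbf y_c)$. We write $\boldsymbol\theta\uparrow\boldsymbol\theta_c$ when $\boldsymbol\theta$ tends to $\boldsymbol\theta_c$ through real values with $z<\rho$ and $\mathbf y\le\mathbf y_c$.

THEOREM 4. *We have $\rho<\infty$, and there is $x_c>0$ with $\mathbf F(\boldsymbol\theta_c,x_c)<\infty$ and $\lambda(\boldsymbol\theta_c,x_c)=1$. There are functions $\alpha(\boldsymbol\theta,b)$ and $\mathcal W_\omega(\boldsymbol\theta,b)$, $\omega\in\Omega$, analytic near $(\boldsymbol\theta_c,0)$, such that as $\boldsymbol\theta\uparrow\boldsymbol\theta_c$,*

$$W_\omega(\boldsymbol\theta)=\mathcal W_\omega(\boldsymbol\theta,\tau^3),\qquad\alpha(\boldsymbol\theta,\tau^3)=\tau^2,\tag{4.2}$$

*where $\tau=\tau(\boldsymbol\theta)>0$ tends to $0$. At $(\boldsymbol\theta_c,0)$, for $0\le l\le L$,*

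$$\frac{\partial\alpha}{\partial\theta_l}<0,\qquad\frac{\partial\mathcal W_\omega}{\partial\theta_l}=\frac{\partial W_\omega}{\partial\theta_l}>0,\qquad h_\omega:=\frac{\partial\mathcal W_\omega}{\partial b}>0,\tag{4.3}$$

*where $\partial W_\omega/\partial\theta_l$ is the sum of the differentiated power series. Finally, with $\mathbf u$ the right Frobenius eigenvector of $M(\boldsymbol\theta_c,x_c)$ and some $C,C'>0$,*

$$W_{i,p}(\boldsymbol\theta_c)\sim Cu_i\,x_c^{-p}p^{-5/2},\qquad h_{i,p}\sim C'u_i\,x_c^{-p}p^{1/2}.\tag{4.4}$$

We begin by deducing Theorem 1.

PROOF OF THEOREM 1. Here $L=0$. By (4.3), the second equation in (4.2) can be solved for $z$ as an analytic function of $\tau$:

$$z=\rho-\kappa\tau^2+O(\tau^3),\qquad\kappa=-1/\partial_z\alpha>0.\tag{4.5}$$

Thus $\tau$, and hence $W_\omega$, is a convergent series in $(\rho-z)^{1/2}$, with

$$W_\omega(z)=W_\omega(\rho)-W_\omega'(\rho)(\rho-z)+h_\omega\kappa^{-3/2}(\rho-z)^{3/2}+O((\rho-z)^2).$$

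In particular, $\rho$ is the radius of convergence.

Let $|z|=\rho$ with $z^d\ne\rho^d$. Then $|W_\omega(z)|<W_\omega(\rho)$ for every $\omega\in\Omega$. By (A2), some coefficient of some $M_s$ has a monomial containing a $W_\omega$. So the matrix $\widetilde M$ of Lemma 2, with $r=x_c$, is at most $M(\rho,x_c)$ and differs from it. Its spectral radius is less than $1$, and $W_\omega$ is analytic at $z$.

The remaining $d$ points of the circle contribute equally for admissible $n$. Lemma 1(b) gives (2.1), with

$$c_\omega=\frac{d\,h_\omega(\rho/\kappa)^{3/2}}{\Gamma(-3/2)}.$$

Then (2.2) follows from (4.4). □

The proof of Theorem 4 starts with an a priori bound.

LEMMA 6. *Fix a positive $\boldsymbol\theta_1$. The quantities $z$, $x$, $1/x$ and $\mathbf F(\boldsymbol\theta,x)$ are bounded on the set of $\boldsymbol\theta\ge\boldsymbol\theta_1$ and $x>0$ for which $\mathbf F(\boldsymbol\theta,x)<\infty$ and $\lambda(\boldsymbol\theta,x)\le1$.*

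PROOF. On this set, the diagonal entries of all powers of $M$ are at most $1$. Every coefficient of $M$ has a factor $z$, so the two circuits in (3.1) give $zx\le C$ and $z/x\le C$. This bounds $z$, $x$ and $1/x$. The nonzero entries of $M$ are then bounded below. Each lies on a closed path of types, so they are also bounded above.

By (A2), some entry of $M$ is at least $c\,\Delta^sF_j$, for some $j$, $s$ and $c>0$. Hence a tail $\sum_{p\ge p_0}W_{j,p}x^p$ of $F_j$ is bounded. If $M_{jl}\ne0$, then $F_j$ dominates $c\,x^m\Delta^{s'}F_l$ coefficientwise for some $m$ and $s'$, so a tail of $F_l$ is bounded too. By irreducibility, this holds for all types. By (A1), each of the finitely many remaining coefficients is at most a constant times a coefficient in one of the tails. □

Lemma 6 shows that $\rho<\infty$. Take $z_n\uparrow\rho$ and corresponding $x_n$ in (4.1). Along a subsequence, $x_n\to x_c>0$, and Fatou's lemma gives $\mathbf F(\boldsymbol\theta_c,x_c)<\infty$ and $\lambda(\boldsymbol\theta_c,x_c)\le1$. On the other hand, by Lemma 2 and the maximality of $\rho$,

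$$\lambda(\boldsymbol\theta_c,x)\ge1\qquad\text{whenever }\mathbf F(\boldsymbol\theta_c,x)<\infty.\tag{4.10}$$

Therefore $\lambda(\boldsymbol\theta_c,x_c)=1$. From now on, $\mathbf v$ and $\mathbf u$ are the Frobenius eigenvectors at this point. By dominated convergence, $\mathbf F(\boldsymbol\theta,\cdot)\to\mathbf F(\boldsymbol\theta_c,\cdot)$ in $\mathcal B_{x_c}$ as $\boldsymbol\theta\uparrow\boldsymbol\theta_c$.

Let $\boldsymbol\pi$ consist of $\boldsymbol\theta$ and the coefficients $W_{j,q}$ with $q<k$. Let $\boldsymbol\pi_c$ be its value at $\boldsymbol\theta_c$. Since

$$\Delta^sF_j=x^{-s}\Big(F_j-\sum_{q<s}W_{j,q}x^q\Big),$$

the value $\mathbf Y=\mathbf F(x)$ of any solution satisfies a finite system

$$\mathbf Y=\mathbf P(\mathbf Y,x,\boldsymbol\pi),\tag{4.11}$$

where $\mathbf P$ is analytic for $x\ne0$, and $\partial_{\mathbf Y}\mathbf P=M$ along the solution. At the critical point, the second derivatives of $\mathbf P$ in $\mathbf Y$ are nonnegative, and by (A2) they are not all zero. So Lemma 5 applies with $\mathbf t=(x,\boldsymbol\pi)$. Near $x_c$,

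$$\mathbf F=\mathbf Y_0(x,\boldsymbol\pi)+\sigma\,\mathbf Y_1(x,\boldsymbol\pi),\qquad\sigma^2=D(x,\boldsymbol\pi),\qquad|\det(I-M)|\asymp|\sigma|.\tag{4.12}$$

LEMMA 7. *The function $D(\cdot,\boldsymbol\pi_c)$ has a zero of order exactly three at $x_c$. As $\boldsymbol\theta\uparrow\boldsymbol\theta_c$, the function $D(\cdot,\boldsymbol\pi)$ has a real zero $x_1<x_c$ of even order, with $x_1\to x_c$, and it is positive on $(x_1,x_c]$.*

PROOF. Let $N$ be the order of the zero. We first show that $N\le4$. At $\boldsymbol\theta_c$, let $M'$ be $M$ with type $1$ deleted. For $x\le x_c$ close to $x_c$, its spectral radius is less than $1$, and

$$\det(I-M)=\det(I-M')\,(1-R(x)),\qquad R=M_{11}+M_{1\cdot}(I-M')^{-1}M_{\cdot1}.$$

Here $R$ is a Laurent series with nonnegative coefficients, and it is nonconstant by (3.1). We have $R(x_c)=1$. Also $R(x)\ge1$ by (4.10), since $R(x)<1$ would imply $\lambda<1$. The function $t\mapsto R(x_ce^{-t})$ thus has a minimum at $t=0$, and its second derivative is bounded below by a positive constant for small $t>0$. Hence

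$$R(x)-1\ge c\,(x_c-x)^2.$$

By (4.12), $N\le4$. It also follows that $\lambda(\boldsymbol\theta_c,x)>1$ for $x<x_c$ close to $x_c$.

Next let $\boldsymbol\theta\uparrow\boldsymbol\theta_c$. Then $\lambda(\boldsymbol\theta,x_c)\le z/\rho<1$. So there is a largest $x_1<x_c$ with $\lambda(\boldsymbol\theta,x_1)=1$, and $x_1\to x_c$. The series $\mathbf F(\boldsymbol\theta,\cdot)$ is analytic at $x_1$, and hence so is $\sigma$. By (4.12), $\sigma$ vanishes at $x_1$ and is real and nonzero on $(x_1,x_c]$. This proves the second claim. Since $D=\sigma^2$ has a multiple zero that tends to $x_c$, it also gives $N\ge2$.

It remains to exclude even $N$. In that case $\sigma$, and therefore $\mathbf F(\boldsymbol\theta_c,\cdot)$, is analytic at $x_c$. By Lemma 1(a), $\mathbf F(\boldsymbol\theta_c,x')<\infty$ for some $x'>x_c$. Taking $x'$ close to $x_c$, we have $D(x',\boldsymbol\pi_c)\ne0$, so $\lambda(\boldsymbol\theta_c,x')>1$ by (4.10) and (4.12).

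Fix $\boldsymbol\theta=(z,\mathbf y_c)$ with $z<\rho$ so close to $\rho$ that $\lambda(\boldsymbol\theta,x')>1$. Let $r$ be the smallest point of $(x_c,x')$ at which $\lambda(\boldsymbol\theta,\cdot)=1$. At $r$, the derivative $\partial_x\lambda=\mathbf v\,\partial_xM\,\mathbf u$, formed with the eigenvectors there, is nonnegative.

The array $g=\mathbf F(\boldsymbol\theta_c)-\mathbf F(\boldsymbol\theta)$ is nonnegative and belongs to $\mathcal B_r$. All Taylor coefficients of $\Psi$ at $(\boldsymbol\theta,\mathbf F(\boldsymbol\theta))$ are nonnegative, so

$$g\ge A(\boldsymbol\theta)g+S,\qquad S=(\rho-z)\,\partial_z\Psi\ne0.$$

Iterating gives $\sum_nA(\boldsymbol\theta)^nS\le g$, contrary to Lemma 4. □

By Lemma 7 and the preparation theorem,

$$D(x,\boldsymbol\pi)=E(x,\boldsymbol\pi)\,(w^3-3aw+2b),\qquad w=x_0-x.\tag{4.13}$$

Here $x_0$, $a$ and $b$ are analytic functions of $\boldsymbol\pi$, real for real arguments, and equal to $x_c$, $0$ and $0$ at $\boldsymbol\pi_c$. The factor $E$ is positive at the critical point, because $D=\sigma^2>0$ to the left of $x_c$.

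As $\boldsymbol\theta\uparrow\boldsymbol\theta_c$, the cubic has a zero of order exactly two at $w=\tau:=x_0-x_1$. Hence

$$a=\tau^2,\qquad b=\tau^3,\qquad D=E\,(w-\tau)^2(w+2\tau).\tag{4.14}$$

Since $D>0$ on $(x_1,x_c]$, we have $\tau>0$, and the simple zero $x_2=x_0+2\tau$ is greater than $x_c$. Also $\tau\to0$.

LEMMA 8. *At $\boldsymbol\theta_c$, the matrix $I-M(x)$ is invertible for $|x|=x_c$, $x\ne x_c$. The function $\mathbf F$ is analytic in $\{|x|<x_c+\varepsilon\}\setminus[x_c,\infty)$, with $\sigma=\sqrt E\,(x_c-x)^{3/2}$ near $x_c$. The first relation in (4.4) holds. Moreover, $\partial_xM(x_c)$ is finite and $\mathbf v\,\partial_xM(x_c)\,\mathbf u=0$.*

PROOF. Suppose $M(x)\mathbf f=\mathbf f\ne0$, where $|x|=x_c$. Then $|\mathbf f|\le M(x_c)|\mathbf f|$. Multiplying by $\mathbf v$ shows that equality holds, so $|\mathbf f|$ is a multiple of $\mathbf u$. Equality in the triangle inequality then gives

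$$(x/x_c)^m\,f_j/|f_j|=f_i/|f_i|\qquad\text{whenever }M^{(m)}_{ij}\ne0.$$

A circuit of displacement $1$ yields $x=x_c$.

By the implicit function theorem for (4.11), $\mathbf F$ continues across every other point of the circle. Near $x_c$, we have $\sigma=\pm\sqrt E\,(x_c-x)^{3/2}$. Lemma 1(b) gives $W_{i,p}\sim\pm Cu_ix_c^{-p}p^{-5/2}$ with $C>0$, because $\Gamma(-3/2)>0$. So the sign is $+$.

It follows that $M$ has a finite left derivative at $x_c$. By (4.12), $\lambda(x)-1=O((x_c-x)^{3/2})$, so the left derivative $\mathbf v\,\partial_xM\,\mathbf u$ of $\lambda$ is zero. □

**5. Deformations of the critical solution.** This section finishes the proof of Theorem 4. Put $A=A(\boldsymbol\theta_c)$. By Lemma 8 and (4.12), we can fix $r'<r<x_c$ such that

$$\det(I-M(\boldsymbol\theta_c,x))\ne0\qquad\text{for }r'\le|x|\le x_c,\ x\ne x_c.\tag{5.1}$$

We take $r'$ so close to $x_c$ that, for $x\in[r',x_c]$, the critical solution lies in the neighborhood where (4.12) and (4.13) hold. Two lemmas are needed.

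LEMMA 9. *The operator $I-A$ on $\mathcal B_r$ is surjective, and its kernel has dimension one.*

By this lemma and the implicit function theorem, the solutions $(\boldsymbol\theta,\mathbf F)\in\mathbb C^{1+L}\times\mathcal B_r$ of $\mathbf F=\Psi(\boldsymbol\theta,\mathbf F)$ near the critical one form a complex manifold $\mathcal M$ of dimension $L+2$. Its tangent vectors at the critical point are the pairs $(\dot{\boldsymbol\theta},g)$ with

$$g=Ag+\sum_l\dot\theta_lS_l,\qquad S_l=\frac{\partial\Psi}{\partial\theta_l}.\tag{5.2}$$

Each $S_l$ is nonnegative and nonzero. Through $\boldsymbol\pi$, the quantities $a$ and $b$ in (4.13) are analytic functions on $\mathcal M$. Denote their derivatives along a tangent vector by $\dot a$ and $\dot b$.

LEMMA 10. *There are $c_1,c_2>0$ such that, for every tangent vector, as $p\to\infty$,*

$$g_{i,p}\,x_c^p=c_1u_i\,\dot b\,p^{1/2}+O(p^{-1/2}).$$

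*If $\dot b=0$, then*

$$g_{i,p}\,x_c^p=-c_2u_i\,\dot a\,p^{-1/2}+O(p^{-3/2}).$$

We take the two lemmas for granted for the moment.

PROOF OF THEOREM 4. Let $h\ne0$ be a real array spanning the kernel of $I-A$. If the tangent vector $(0,h)$ had $\dot b=0$, then $h_{i,p}x_c^p\to0$ by Lemma 10. Since $|h|\le A|h|$, Lemma 3(a) would give $h=0$. So we can normalize $h$ by $\dot b=1$.

It follows that $(\boldsymbol\theta,b)$ are local coordinates on $\mathcal M$. In these coordinates, write $W_\omega=\mathcal W_\omega(\boldsymbol\theta,b)$ and $a=\alpha(\boldsymbol\theta,b)$. These functions are real for real arguments, and $\partial_b\mathcal W=h$ at the critical point. As $\boldsymbol\theta\uparrow\boldsymbol\theta_c$, the solution $\mathbf F(\boldsymbol\theta,\cdot)$ converges in $\mathcal B_r$ to the critical one, so it lies on $\mathcal M$. Then (4.2) follows from (4.14).

Lemma 10 gives the second relation in (4.4), and Lemma 8 gave the first. In particular, the negative part $h^-$ has finite support. Since $h^-\le Ah^-$, Lemma 3(a) gives $h\ge0$. By $h=Ah$ and (A1), $h>0$ on $\Omega$.

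Finally, let $g=\partial\mathcal W/\partial\theta_l$ at the critical point. This tangent vector has $\dot b=0$, so $g_{i,p}x_c^p\to0$, and $g=Ag+S_l$. Again $g^-\le Ag^-$, so $g\ge0$, and therefore $g\ge\sum_nA^nS_l$. The difference of the two sides satisfies the conditions of Lemma 3(a). Hence

$$g=\sum_{n\ge0}A^nS_l.$$

The right side is positive by (A1). It is also the sum of the series $\partial W/\partial\theta_l$, as one sees by differentiating the system formally and iterating.

By Lemma 8, Lemma 4 applies at $(\boldsymbol\theta_c,x_c)$, so $g\notin\mathcal B_{x_c}$. In view of Lemma 10, this forces $\dot a\ne0$, and $g\ge0$ then forces $\dot a<0$. Since $\dot a=\partial\alpha/\partial\theta_l$, (4.3) is proved. □

PROOF OF LEMMA 9. We first compute the winding number of $\det(I-M(\boldsymbol\theta_c,x))$ on $|x|=r$. Let $\boldsymbol\theta\uparrow\boldsymbol\theta_c$. On $|x|=x_c$, the matrix $M(\boldsymbol\theta,x)$ has spectral radius less than $1$. So $\det(I-tM)$ has no zero there for $0\le t\le1$, and the winding number on this circle is $0$.

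By (5.1) and uniform convergence, the zeros of $\det(I-M(\boldsymbol\theta,\cdot))$ in $r\le|x|\le x_c$ are close to $x_c$. There they are the zeros of $\sigma$. By (4.14) and $x_2>x_c$, the only one is the simple zero $x_1$. The argument principle shows that the winding number on $|x|=r$ is $-1$. By continuity, the same holds at $\boldsymbol\theta_c$.

By Lemma 1(c), the Toeplitz operator with symbol $I-M$ has index $1$. By (1.2), $I-A$ is obtained from it by changing finitely many columns and deleting the finitely many states outside $\Omega$. Neither operation changes the index.

A continuous functional that annihilates the range of $I-A$ is an array $g$ with $g=gA$ and $|g_{i,p}|\le Cr^p$. Then $|g|\le|g|A$ and $g_{i,p}x_c^{-p}\to0$, so $g=0$ by Lemma 3(b). Thus $I-A$ is surjective, and its kernel has dimension one. □

PROOF OF LEMMA 10. Regard $g$ as a vector of power series in $x$. Differentiating (4.11) along the tangent vector gives

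$$(I-M(x))\,g(x)=\partial_{\boldsymbol\pi}\mathbf P\cdot\dot{\boldsymbol\pi},\qquad0<|x|<r.$$

By (5.1) and Lemma 8, $g$ continues analytically to $\{|x|<x_c+\varepsilon\}\setminus[x_c,\infty)$, for a possibly smaller $\varepsilon$.

For fixed $x\in(r',r)$, formula (4.12) holds at all points of $\mathcal M$ close to the critical one, with $D\ne0$. Differentiating it gives

$$g=\dot{\mathbf Y}_0+\sigma\dot{\mathbf Y}_1+\frac{\dot D}{2\sigma}\,\mathbf Y_1.$$

At the critical point, $w=x_c-x$ and $\sigma=\sqrt E\,w^{3/2}$. By (4.13),

$$\dot D=\dot E\,w^3+E\,(3\dot x_0w^2-3\dot aw+2\dot b).$$

By analytic continuation, near $x_c$,

$$g(x)=\sqrt E\,\mathbf Y_1\Big(\dot b\,w^{-3/2}-\tfrac32\,\dot a\,w^{-1/2}\Big)+\sum_{j\ge0}\mathbf g_j\,w^{j/2},$$

where the last series converges. At $x_c$, we have $\sqrt E\,\mathbf Y_1=\sqrt E\,\mathbf u$. The lemma follows from Lemma 1(b), since $\Gamma(3/2)$ and $\Gamma(1/2)$ are positive. □

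**6. The limit law for the size.** Here we prove Theorem 2, so $L=0$. Fix $t>0$ and put $z_p=\rho e^{-t/p^2}$. Then

$$E\exp(-tZ_{i,p}/p^2)=W_{i,p}(z_p)/W_{i,p}(\rho).$$

By (4.5), $p\,\tau(z_p)\to(\rho t/\kappa)^{1/2}$. By (4.2), $\boldsymbol\pi-\boldsymbol\pi_c=O(\tau^2)$, so $x_2=x_c+2\tau+O(\tau^2)$. Therefore

$$\frac{2p\tau}{x_2}\to s,\qquad\Big(\frac{x_2}{x_c}\Big)^{-p}\to e^{-s},\qquad s:=\frac2{x_c}\Big(\frac{\rho t}{\kappa}\Big)^{1/2}.\tag{6.1}$$

By (4.12) and (4.14), in a fixed neighborhood of $x_c$ slit along $[x_2,\infty)$,

$$\mathbf F(z_p,x)=\mathbf Y_0+\sqrt E\,\mathbf Y_1\{(x_2-x)^{3/2}-3\tau(x_2-x)^{1/2}\}.$$

The sign is fixed by continuity at a point to the left of $x_c$, together with Lemma 8. On the rest of the circle $|x|=x_c$, the implicit function theorem for (4.11) applies on neighborhoods that do not depend on $p$. So, for large $p$, the functions $\mathbf F(z_p,\cdot)$ are analytic and uniformly bounded in $\{|x|<x_c+\varepsilon\}\setminus[x_2,\infty)$, with $\varepsilon$ fixed.

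The contour integral behind Lemma 1(b) thus gives estimates that are uniform in $z_p$. Using $\tau=O(1/p)$, $\Gamma(-3/2)=4\sqrt\pi/3$ and $\Gamma(-1/2)=-2\sqrt\pi$, we get

$$W_{i,p}(z_p)\sim Cu_i\,x_2^{-p}p^{-5/2}\Big(1+\frac{2p\tau}{x_2}\Big),$$

with the constant $C$ of (4.4). By (6.1),

$$E\exp(-tZ_{i,p}/p^2)\to(1+s)e^{-s}.$$

The Laplace transform of $\zeta$ is $(1+\sqrt{2t})e^{-\sqrt{2t}}$. Theorem 2 follows, with $C_3=2\rho/(\kappa x_c^2)$. □

**7. Systems with boundary terms.** We now prove Theorem 3. As formal series,

$$\bar{\mathbf y}(z)=\mathbf G(z,\bar{\mathbf y}(z)),\qquad\bar W_\omega(z)=W_\omega(z,\bar{\mathbf y}(z)).\tag{7.1}$$

Since no $\bar y_l$ vanishes, the argument of Section 2 gives a common period $d$ and a common radius $\rho$. The implicit function theorem at $z=0$ gives $\rho>0$.

By (A1), every $W_\omega(z,\mathbf y)$ contains a monomial divisible by $y_l$, for each $l$. By (A2), some $W_\omega$ then contains a monomial divisible by $y_l^2$, and by (A1) all of them do. So $\partial_{\mathbf y}\mathbf G$ is a positive matrix, and $\mathbf G$ is nonlinear in $\mathbf y$.

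For $0<z<\rho$, (7.1) shows that $z\le\rho_0(\bar{\mathbf y}(z))$. By Theorem 4, there is then an $x$ with $\mathbf F(z,\bar{\mathbf y}(z),x)<\infty$ and $\lambda(z,\bar{\mathbf y}(z),x)\le1$. Lemma 6 shows that $\rho$ and $\mathbf y_c=\bar{\mathbf y}(\rho)$ are finite. By Fatou's lemma, $\lambda(\rho,\mathbf y_c,x)\le1$ for some $x$ at which $\mathbf F$ is finite. Hence $\rho\le\rho_0(\mathbf y_c)$, by (4.1).

Differentiating (7.1) gives

$$\bar{\mathbf y}'=\partial_z\mathbf G+\partial_{\mathbf y}\mathbf G\,\bar{\mathbf y}',$$

in which all terms are positive. So $\partial_{\mathbf y}\mathbf G$ has spectral radius less than $1$ for $z<\rho$. By monotone convergence, $J=\partial_{\mathbf y}\mathbf G(\rho,\mathbf y_c)$ is finite, with spectral radius $\nu\le1$. Let $\tilde{\mathbf v}$ and $\tilde{\mathbf u}$ be its Frobenius eigenvectors, and let $x_c$ be the point given by Theorem 4 for $\mathbf y_c$.

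We first dispose of the points $z_0$ with $|z_0|=\rho$ and $z_0^d\ne\rho^d$. Choose $\mathbf y'$ with $|\bar y_l(z_0)|<y'_l<y_{c,l}$ for all $l$. By (A2),

$$\lambda(\rho,\mathbf y',x_c)<\lambda(\rho,\mathbf y_c,x_c)\le1.$$

By Lemma 2, the frozen solution is analytic near $(z_0,\bar{\mathbf y}(z_0))$. At that point $|\partial_{\mathbf y}\mathbf G|\le\partial_{\mathbf y}\mathbf G(\rho,\mathbf y')$, and the latter has spectral radius less than $\nu$. So the implicit function theorem shows that $\bar{\mathbf y}$, and every $\bar W_\omega$, is analytic at $z_0$. In view of Lemma 1(b), it only remains to expand $\bar W_\omega$ at $\rho$.

*Case* (a): $\rho<\rho_0(\mathbf y_c)$. By Lemma 2, the frozen solution is analytic near $(\rho,\mathbf y_c)$. If $\nu<1$, then $\bar{\mathbf y}$ is analytic at $\rho$, contrary to Lemma 1(a). So $\nu=1$, and Lemma 5 applies to $\mathbf y=\mathbf G(z,\mathbf y)$. Its discriminant has a simple zero at $\rho$, because $\tilde{\mathbf v}\cdot\partial_z\mathbf G>0$. As $\bar{\mathbf y}$ is increasing, it is a convergent series

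$$\bar{\mathbf y}(z)=\mathbf y_c-c\,\tilde{\mathbf u}\,(\rho-z)^{1/2}+\cdots,\qquad c>0.$$

Since $\partial_{\mathbf y}W_\omega>0$, every $\bar W_\omega$ has a nonzero square-root term. This gives $\gamma=3/2$.

In the other two cases, $\rho=\rho_0(\mathbf y_c)$ and $(z,\bar{\mathbf y}(z))\uparrow\boldsymbol\theta_c$. Put $\boldsymbol{\mathcal G}=(\mathcal W_{\omega_1},\ldots,\mathcal W_{\omega_L})$. By Theorem 4, $\mathbf y=\bar{\mathbf y}(z)$ satisfies

$$\mathbf y=\boldsymbol{\mathcal G}(z,\mathbf y,b),\qquad\alpha(z,\mathbf y,b)=a,\qquad(a,b)=(\tau^2,\tau^3),\tag{7.2}$$

and $\partial_{\mathbf y}\boldsymbol{\mathcal G}=J$ at the critical point.

*Case* (b): $\nu<1$. The first equation in (7.2) determines $\mathbf y$ as an analytic function of $(z,b)$. Both of its partial derivatives are positive, because $(I-J)^{-1}$ is positive and (4.3) holds. Substitute this function into $\alpha$ and $\mathcal W_\omega$. The resulting functions of $(z,b)$ still satisfy $\partial_z\alpha<0$ and $\partial_b\mathcal W_\omega>0$. The expansion in the proof of Theorem 1 therefore applies, and $\gamma=5/2$.

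*Case* (c): $\nu=1$. The linearization of the first two equations in (7.2) is

$$(I-J)\dot{\mathbf y}=\partial_z\boldsymbol{\mathcal G}\,\dot z+\partial_b\boldsymbol{\mathcal G}\,\dot b,\qquad\partial_z\alpha\,\dot z+\partial_{\mathbf y}\alpha\cdot\dot{\mathbf y}+\partial_b\alpha\,\dot b=\dot a.$$

Multiplying the first equation by $\tilde{\mathbf v}$ cancels its left side and gives

$$\dot z=-\kappa'\dot b,\qquad\kappa'=\frac{\tilde{\mathbf v}\cdot\partial_b\boldsymbol{\mathcal G}}{\tilde{\mathbf v}\cdot\partial_z\boldsymbol{\mathcal G}}>0.$$

If $\dot b=0$, then $\dot z=0$ and $\dot{\mathbf y}$ is a multiple of $\tilde{\mathbf u}$. The second equation then gives

$$\dot{\mathbf y}=\frac{\dot a\,\tilde{\mathbf u}}{\partial_{\mathbf y}\alpha\cdot\tilde{\mathbf u}},$$

where the denominator is negative by (4.3). In particular, the linearized system is uniquely solvable for $(\dot z,\dot{\mathbf y})$. So $z$ and $\mathbf y$ are analytic functions of $(a,b)$, and

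$$z=\rho-\kappa'\tau^3+O(\tau^4),\qquad\mathbf y=\mathbf y_c-c\,\tilde{\mathbf u}\,\tau^2+O(\tau^3),\qquad c>0.$$

Thus $\tau$ is a convergent series in $(\rho-z)^{1/3}$. By (4.2) and (4.3),

$$\bar W_\omega(z)=\bar W_\omega(\rho)-c'_\omega(\rho-z)^{2/3}+O(\rho-z),\qquad c'_\omega>0.$$

Since $\Gamma(-2/3)<0$, Lemma 1(b) gives $\gamma=5/3$ with a positive constant. □
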